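\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RZ}{\mathrm{RZ}}

\begin{document}
\title{The profinite topology on a metabelian group: separating products of subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
A group is double coset separable if every product of two finitely generated subgroups is closed in its profinite topology. It is product separable if the same holds for any number of factors. We determine the finitely generated metabelian groups that are double coset separable: up to finite index, they are subgroups of direct products of a polycyclic group and lamplighter groups with lamps of pairwise coprime orders. We also show that such a direct product is product separable when its polycyclic factor is abelian. In particular, there are finitely generated solvable product separable groups that are not virtually abelian.

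\section{Introduction}

The profinite topology of a group, in which the normal subgroups of finite index form a basis at the identity, records what can be seen in finite quotients. M.~Hall \cite{MHall} proved that finitely generated subgroups of a free group are closed in this topology. Ribes and Zalesskii \cite{RZ} extended his theorem to products of finitely many such subgroups, confirming a conjecture that came from the theory of finite monoids.

For $n\geq 1$, a group $G$ is said to have property $\RZ_n$ if $H_1\cdots H_n$ is closed for all finitely generated subgroups $H_1,\ldots,H_n$ of $G$. Groups with $\RZ_1$ are called subgroup separable, groups with $\RZ_2$ are called \emph{double coset separable}, and groups with $\RZ_n$ for every $n$ are called \emph{product separable}. Rosendal \cite{Rosendal} showed that a countable group is product separable precisely when its isometric actions on the rational Urysohn space are finitely approximable.

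Finitely generated abelian groups are product separable. The other familiar examples are built from free or negatively curved groups \cite{You,Coulbois,Minasyan,MM}. For solvable groups, the basic result is due to Lennox and Wilson \cite{LW}: polycyclic groups have $\RZ_2$, while the integral Heisenberg group does not have $\RZ_3$. Beyond the polycyclic case, wreath products of finitely generated abelian groups and free metabelian groups are subgroup separable \cite{Alperin,CoulboisThesis}, and Cornulier \cite{Cornulier} raised the problem of characterising subgroup separability among finitely generated solvable, or even metabelian, groups. Subgroup separability does not imply double coset separability \cite{GR}. These results lead to two questions which, as far as we know, have remained open.

\medskip
\noindent\textbf{Question 1.} Which finitely generated metabelian groups are double coset separable?

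\medskip
\noindent\textbf{Question 2.} Is there a finitely generated solvable product separable group that is not virtually abelian?
\medskip

We answer both. For $m\geq 2$, let $L_m=(\Z/m\Z)\wr\Z$ be the lamplighter group. We say that $G$ \emph{virtually embeds} in a group if some subgroup of finite index in $G$ embeds in it.

\begin{thm}\label{t:double}
A finitely generated metabelian group is double coset separable if and only if it virtually embeds in a group
$$P\times L_{m_1}\times\cdots\times L_{m_s},$$
where $P$ is polycyclic, $s\geq 0$, and $m_1,\ldots,m_s$ are pairwise coprime.
\end{thm}

\begin{thm}\label{t:product}
If $r\geq0$ and $m_1,\ldots,m_s$ are pairwise coprime, then $\Z^r\times L_{m_1}\times\cdots\times L_{m_s}$ is product separable. In particular, every lamplighter group $L_m$ is product separable.
\end{thm}

Theorem \ref{t:product} has a converse when polycyclic subgroups of exponential growth are absent.

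\begin{thm}\label{t:converse}
Let $G$ be a finitely generated metabelian group whose polycyclic subgroups are all virtually nilpotent. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $G$ is product separable;
\item $G$ has $\RZ_3$;
\item $G$ virtually embeds in one of the groups of Theorem \ref{t:product}.
\end{enumerate}
\end{thm}

We do not remove the hypothesis on polycyclic subgroups from Theorem \ref{t:converse}. No such hypothesis is needed in Theorems \ref{t:double} and \ref{t:product}. Here are some special cases.

\begin{cor}\label{c:main}
\begin{enumerate}[\upshape(i)]
\item A finitely generated metabelian group with torsion derived subgroup is product separable if and only if it is double coset separable.
\item The group $L_m\times L_n$ has these two properties if and only if $\gcd(m,n)=1$.
\item Let $X\neq 1$ and $Y$ be finitely generated abelian groups, with $Y$ infinite. Then $X\wr Y$ is double coset separable if and only if it is product separable, if and only if $X$ is finite and $Y$ is virtually cyclic.
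\item A finitely presented metabelian group is double coset separable if and only if it is polycyclic.
\end{enumerate}
\end{cor}

Theorem \ref{t:double} also shows that nonabelian free metabelian groups are not double coset separable. We believe that this special case already appears in \cite{CoulboisThesis}, and claim no novelty for it. Two of our devices have well-known precursors. The commutator cocycle in Section \ref{s:embed} is a variant of the Magnus embedding. Grouping the terms of an exponential equation into clusters, as in Section \ref{s:tech}, is familiar from the knapsack problem for wreath products \cite{GKLZ}.

Section \ref{s:prelim} contains notation and some lemmas on groups and modules. In Section \ref{s:obs} we find three obstructions to double coset separability. In Section \ref{s:embed} we show that a group avoiding them virtually embeds as in Theorem \ref{t:double}. Section \ref{s:tech} contains a technical lemma, which replaces the lamps in a product of subgroups by linear conditions on exponents. The main results are proved in Section \ref{s:proofs}.

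\section{Preliminaries}\label{s:prelim}

Topological terms always refer to the profinite topology. We write $[g,h]=ghg^{-1}h^{-1}$, and the \emph{rank} of an abelian group is its torsion-free rank. Standard commutative algebra is used as in \cite{Eisenbud}.

We identify $L_m$ with $\Lambda\rtimes\Z$, where $\Lambda=(\Z/m\Z)[t^{\pm1}]$ and
$$(b,x)(b',x')=(b+t^xb',x+x').$$
The group $L_m$ embeds in the direct product of the groups $L_{p^e}$, where $p^e$ runs over the prime powers exactly dividing $m$. Since $\Lambda$ is free of rank $s$ over $(\Z/m\Z)[t^{\pm s}]$, the group $\Lambda^s\rtimes\Z$ is isomorphic to $\Lambda\rtimes s\Z\leq L_m$ for each $s\geq1$.

If $A$ is an abelian normal subgroup of $G$ and $Q=G/A$ is abelian, we write $A$ additively and regard it as a $\Z[Q]$-module by conjugation. A preimage in $G$ of $q\in Q$ is denoted by $\tilde q$. By theorems of P.~Hall \cite{PHall54,PHall59}, if $G$ is finitely generated then $A$ is a finitely generated module, $G$ satisfies the maximal condition on normal subgroups, and $G$ is residually finite. We also need the following result.

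\begin{theorem}[\cite{LW}]\label{t:LW}
In a polycyclic group, the product of any two subgroups is closed.
\end{theorem}

\begin{lemma}\label{l:inherit}
Property $\RZ_n$ passes to subgroups and to overgroups of finite index.
\end{lemma}

\begin{proof}
The first assertion holds because homomorphisms are continuous. For the second, let $G_0$ have finite index in $G$ and have $\RZ_n$. We may assume that $G_0$ is normal. Closed subsets of $G_0$ are closed in $G$. If $H_1,\ldots,H_n\leq G$ are finitely generated, then so are the groups $K_i=H_i\cap G_0$, and $H_1\cdots H_n$ is a finite union of sets $c_1K_1\cdots c_nK_n$. Each of these is a translate of a product of conjugates of the $K_i$, and so is closed.
\end{proof}

The next lemma is a form of the example in \cite{LW}.

\begin{lemma}\label{l:heis}
Let $\Gamma$ be the free nilpotent group of class two on $x,y$. There is $w\in\Gamma$ such that $\langle x\rangle\langle y\rangle\langle w\rangle$ is not closed.
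\end{lemma}

\begin{proof}
Identify $\Gamma$ with $\Z^3$, where $(a,b,c)(a',b',c')=(a+a',b+b',c+c'+ab')$, $x=(1,0,0)$ and $y=(0,1,0)$. Let $z=(0,0,1)$ and $w=(-1,-12,11)$. Then $w^n=(-n,-12n,6n^2+5n)$, and the central elements of $\langle x\rangle\langle y\rangle\langle w\rangle$ are the elements $z^{6n^2+5n}$ with $n\in\Z$. The polynomial $6n^2+5n+1=(2n+1)(3n+1)$ has a root modulo every positive integer, but no integer root. So $z^{-1}$ lies in the closure of the product and not in the product.
\end{proof}

We finish with two lemmas on modules.

\begin{lemma}\label{l:module}
Let $p$ be a prime, let $D=(\Z/p^e\Z)[\tau^{\pm1}]$, and let $N$ be a finitely generated $D$-module. There are a $D$-homomorphism $\Phi:N\to D^s$, for some $s\geq0$, and an integer $j\geq1$ such that $\ker\Phi$ is the largest finite submodule of $N$ and
$$\ker\Phi\cap(\tau^j-1)N=0.$$
\end{lemma}

\begin{proof}
Let $S=D\setminus pD$. Filtering $D$ by the ideals $p^iD$ shows that every $f\in S$ is a non-zero-divisor and that $D/fD$ is finite. Every finite module is killed by some $\tau^i-1\in S$. Hence the $S$-torsion submodule $N_0$ of $N$ is its largest finite submodule.

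The ring $D_S=S^{-1}D$ is an Artinian principal ideal ring whose ideals are the $p^iD_S$. So $S^{-1}N$ is a finite direct sum of modules $D_S/p^iD_S\cong p^{e-i}D_S$, and therefore embeds in some $D_S^s$. Clearing denominators gives $\Phi:N\to D^s$ with kernel $N_0$.

Choose $i\geq 1$ with $(\tau^i-1)N_0=0$. By the Artin--Rees lemma, $N_0\cap(\tau^i-1)^lN=0$ for some $l$. Take $j$ to be the order of $\tau$ in the finite ring $D/(\tau^i-1)^lD$.
\end{proof}

\begin{lemma}\label{l:artin}
Let $E$ be $\Z$ or $\F_p[u^{\pm1}]$, and let $K$ be a finite extension of its field of fractions. Let $R\subseteq K$ be a finitely generated $E$-algebra and $W\subseteq K$ a finitely generated $R$-module. If $W$ is not finitely generated over $E$, then some finitely generated $E$-submodule $M$ of $W$ is not an intersection of $E$-submodules of finite index in $W$.
\end{lemma}

\begin{proof}
Choose $0\neq f\in E$ such that the generators of $R$ are integral over $E[1/f]$. Then $W[1/f]$ is finitely generated over $E[1/f]$, so $W[1/f]=M[1/f]$ for some finitely generated $E$-submodule $M$ of $W$. As $E$ is a principal ideal domain, $M$ is free, say of rank $r$. Thus $W/M$ embeds in the Artinian module $(E[1/f]/E)^r$. If $M$ were an intersection of submodules of finite index, it would be an intersection of finitely many of them. It would then have finite index, and $W$ would be finitely generated over $E$.
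\end{proof}

\section{Three obstructions to double coset separability}\label{s:obs}

Every finitely generated metabelian group has a subgroup of finite index that satisfies the following hypothesis.
\begin{itemize}
\item[$(*)$] The group $G$ is finitely generated, $A$ is an abelian normal subgroup of $G$, and $Q=G/A$ is free abelian.
\end{itemize}
Under $(*)$, we denote the torsion subgroup of $A$ by $T$ and its $p$-primary component by $T_p$. Since $T$ is a finitely generated $\Z[Q]$-module, it has finite exponent.

Throughout this section, $G$ satisfies $(*)$ and is double coset separable. The first two obstructions rest on the following observation.

\begin{lemma}\label{l:sum}
Let $W\leq A$ be normalised by a finitely generated subgroup $H$ of $G$, and let $J=H\cap W$. Let $u\in H$, and let $M$ be a finitely generated $\Z[u^{\pm1}]$-submodule of $W$. Then $J+M$ is an intersection of $\Z[u^{\pm1}]$-submodules of finite index in $W$.
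\end{lemma}

\begin{proof}
The subgroup $\langle u\rangle M$ is finitely generated, so $HM=H(\langle u\rangle M)$ is closed. Also $HM\cap W=J+M$. Hence $J+M$ is the intersection of the submodules $J+M+(N\cap W)$, where $N$ runs over the normal subgroups of finite index in $G$.
\end{proof}

\begin{proposition}\label{p:zero}
The abelian group $A/T$ is finitely generated. Hence $G/T$ is polycyclic.
\end{proposition}

\begin{proof}
Let $1\neq q\in Q$ and $a\in A$. Write $W=\Z[q^{\pm1}]a\cong\Z[q^{\pm1}]/I$. We claim that $W/(W\cap T)$ is a finitely generated group.

Suppose not. If $I=0$, put $\lambda=2$. If $I\neq0$, then by Gauss's lemma $W/(W\cap T)\cong\Z[q^{\pm1}]/(f)$ for a primitive polynomial $f$ with $f(0)\neq0$. The leading and constant coefficients of $f$ are not both units, so $f$ has a root $\lambda$ that is not an algebraic unit. In either case $q\mapsto\lambda$ defines a surjection $\psi:W\to\Z[\lambda^{\pm1}]$, and $\Z[\lambda^{\pm1}]$ is not finitely generated as a group.

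Let $J=\ker\psi$. The group $H=\langle\tilde q\rangle J$ is finitely generated and $H\cap W=J$. By Lemma \ref{l:sum} with $u=1$, every finitely generated subgroup of $\Z[\lambda^{\pm1}]$ is an intersection of subgroups of finite index. This contradicts Lemma \ref{l:artin} and proves the claim.

Apply the claim to a basis $q_1,\ldots,q_d$ of $Q$ and to a finite set of module generators of $A$. We obtain monic integer polynomials $f_i$, with constant terms $\pm1$, such that $f_i(q_i)$ kills $A/T$. The additive group of $\Z[Q]/(f_1(q_1),\ldots,f_d(q_d))$ is finitely generated, and the result follows.
\end{proof}

We turn to the torsion part. The second obstruction concerns a single associated prime.

\begin{lemma}\label{l:oneprime}
Let $\mathfrak p$ be an associated prime of the $\Z[Q]$-module $T_p$. Then the image of $Q$ in $(\Z[Q]/\mathfrak p)^*$ has rank at most one.
\end{lemma}

\begin{proof}
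Suppose that $x,y\in Q$ are multiplicatively independent modulo $\mathfrak p$. Choose $a\in T_p$ with annihilator $\mathfrak p$, and note that $p\in\mathfrak p$. Let $G_1=\langle\tilde x,\tilde y,a\rangle$ and $W=G_1\cap A$. Then $G_1/W\cong\Z^2$, and $W$ is a finitely generated module over $R_0=\Z[x^{\pm1},y^{\pm1}]$.

We first map $W$ to a function field. The domain $R_0/(\mathfrak p\cap R_0)$ is an infinite quotient of $\F_p[x^{\pm1},y^{\pm1}]$. If it has dimension one, put $\mathfrak q=\mathfrak p\cap R_0$. Otherwise $\mathfrak p\cap R_0=(p)$, and we put $\mathfrak q=(p,\,y-x-1)$. In both cases $R=R_0/\mathfrak q$ is a one-dimensional domain in which $x$ and $y$ are multiplicatively independent. Its field of fractions $K$ is a function field in one variable over $\F_p$, and its proper quotients are finite. Since $\mathfrak q$ contains the annihilator of $W$, Nakayama's lemma gives $W\otimes_{R_0}K\neq0$. So there is a nonzero $R_0$-homomorphism $\psi:W\to K$. Put $J=\ker\psi$ and $\overline W=\psi(W)$.

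Let $H$ be the preimage in $G_1$ of the centraliser of $\tilde xJ$ in $G_1/J$. Since $x\neq1$ in $K$, we have $H\cap W=J$. Under conjugation, $W$ has $|\overline W/(x-1)\overline W|<\infty$ orbits on the coset $\tilde xW/J$. The group $G_1$ permutes these orbits, and $HW$ is the stabiliser of the orbit of $\tilde xJ$. Thus the image $Q_1$ of $H$ in $\langle x,y\rangle$ has finite index. It follows that $J$ is finitely generated over $\Z[Q_1]$, so $H$ is finitely generated.

As $x$ is transcendental over $\F_p$, there is a discrete valuation $v$ of $K$ with $v(x)\neq0$. As $Q_1$ has rank two, there is $1\neq u\in Q_1$ with $v(u)=0$. The element $u$ has infinite order in $K^*$, so it is transcendental and $K$ is finite over $\F_p(u)$. Let $E=\F_p[u^{\pm1}]$. The valuation $v$ is bounded below on every finitely generated $E$-submodule of $K$. It is not bounded below on $\overline W$, which is nonzero and stable under $x^{\pm1}$. Hence $\overline W$ is not finitely generated over $E$.

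Now apply Lemma \ref{l:sum} to a preimage of $u$ in $H$. It shows that every finitely generated $E$-submodule of $\overline W$ is an intersection of submodules of finite index. This contradicts Lemma \ref{l:artin}.
\end{proof}

The third obstruction accounts for the coprimality in Theorem \ref{t:double}.

\begin{lemma}\label{l:twoprimes}
There are no elements $a_1,a_2\in A$ of the same prime order $p$, and $q_1,q_2\in Q$, such that $q_1a_2=a_2$, $q_2a_1=a_1$, and each $a_i$ has an infinite orbit under $\langle q_i\rangle$.
\end{lemma}

\begin{proof}
Suppose that such elements exist. For $m\in\Z$, put $s_m=q_1^ma_1$ and $t_m=q_2^ma_2$. Each module $\F_p[q_i^{\pm1}]a_i$ is infinite, hence free of rank one. The two modules meet trivially, because $q_2$ fixes the first pointwise and fixes no nonzero element of the second. So the $s_m$ and $t_m$ together are linearly independent over $\F_p$.

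The elements $q_1,q_2$ are independent in $Q$, and so are $u=q_1^2q_2$ and $v=q_1^2q_2^2$. Let
$$M=\langle s_m+t_{\lfloor m/2\rfloor}:m\in\Z\rangle,\qquad M'=\langle s_m+t_m:m\in\Z\rangle.$$
Then $M$ is a $\Z[u^{\pm1}]$-module and $M'$ is a $\Z[v^{\pm1}]$-module, each generated by the terms with $m=0,1$. Hence $H=\langle\tilde u\rangle M$ and $K=M'\langle\tilde v\rangle$ are finitely generated subgroups. Independence of $u$ and $v$ gives $HK\cap A=M+M'$.

The group $M+M'$ contains $t_m-t_{\lfloor m/2\rfloor}$ for all $m$, and therefore contains $t_m-t_0$ for all $m\geq0$. In a finite quotient of $G$ of order $l$, the elements $t_{-1}$ and $t_{l-1}$ have the same image. So $t_{-1}-t_0$ lies in the closure of $HK$.

On the other hand, define a linear form $\ell$ by $\ell(s_m)=1$ and $\ell(t_m)=-1$ for $m\geq0$, and $\ell(s_m)=\ell(t_m)=0$ for $m<0$. It vanishes on $M+M'$, while $\ell(t_{-1}-t_0)=1$. Thus $HK$ is not closed, a contradiction.
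\end{proof}

Combining the last two lemmas gives the following.

\begin{proposition}\label{p:rank}
For every prime $p$, the image of $Q$ in $\mathrm{Aut}(T_p)$ has rank at most one.
\end{proposition}

\begin{proof}
We may assume that $T_p\neq0$. Let $\mathfrak p_1,\ldots,\mathfrak p_l$ be its associated primes. Put $C_i=\{q\in Q:q-1\in\mathfrak p_i\}$ and $C=\bigcap_iC_i$. By Lemma \ref{l:oneprime}, each $Q/C_i$ has rank at most one.

Suppose that $Q/C$ has rank at least two. Then two of the spaces $C_i\otimes\mathbb Q$, say those with $i=1,2$, are distinct hyperplanes of $Q\otimes\mathbb Q$. Choose $q_1\in C_2$ of infinite order modulo $C_1$, and $q_2\in C_1$ of infinite order modulo $C_2$. Together with elements $a_i\in T_p$ having annihilator $\mathfrak p_i$, these contradict Lemma \ref{l:twoprimes}. So $Q/C$ has rank at most one.

If $q\in C$, then $q-1$ lies in every associated prime and so acts nilpotently on $T_p$. Since $T_p$ has $p$-power exponent, some $p$-power of $q$ acts trivially. The result follows.
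\end{proof}

\section{An embedding lemma}\label{s:embed}

We now show that the conclusions of Propositions \ref{p:zero} and \ref{p:rank} are enough to produce the required embedding.

\begin{lemma}\label{l:embed}
Let $G$ satisfy $(*)$. Suppose that $A/T$ is finitely generated and that the image of $Q$ in each $\mathrm{Aut}(T_p)$ has rank at most one. Then $G$ virtually embeds in $(G/T)\times\prod_{p\in\pi}L_{p^{e_p}}$ for some finite set of primes $\pi$ and some integers $e_p\geq1$.
\end{lemma}

\begin{proof}
Passing to a subgroup of finite index containing $A$, we may assume that the image of $Q$ in each $\mathrm{Aut}(T_p)$ is trivial or infinite cyclic. In the first case $T_p$ is finite. Let $\pi$ be the set of primes for which the second case occurs.

Fix $p\in\pi$. Choose a homomorphism $\chi:Q\to\Z$ and an element $u\in Q$ with $\chi(u)=1$ such that each $q\in Q$ acts on $T_p$ as $u^{\chi(q)}$. We also regard $\chi$ as a homomorphism on $G$. Let $p^e$ be the exponent of $T_p$. Then $T_p$ is a finitely generated module over $D=(\Z/p^e\Z)[\tau^{\pm1}]$, with $\tau$ acting as $u$. Lemma \ref{l:module} gives $\Phi:T_p\to D^s$ with finite kernel.

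Choose a monic integer polynomial $f$ with $f(u)A\subseteq T$, and let $\rho:T\to T_p$ be the projection. Define
$$\Psi(a)=\Phi\bigl(\rho(f(u)a)\bigr)\quad(a\in A),\qquad \delta(g)=\Psi([\tilde u,g])\quad(g\in G).$$
We have $\Psi(qa)=\tau^{\chi(q)}\Psi(a)$ for $q\in Q$. The identity $[\tilde u,gh]=[\tilde u,g]\cdot g[\tilde u,h]g^{-1}$ therefore gives
$$\delta(gh)=\delta(g)+\tau^{\chi(g)}\delta(h).$$
So $\theta_p(g)=(\delta(g),\chi(g))$ defines a homomorphism from $G$ to $D^s\rtimes\Z\leq L_{p^e}$.

For $a\in T$ we have $\delta(a)=(\tau-1)f(\tau)\Phi(\rho(a))$, and $(\tau-1)f(\tau)$ is a non-zero-divisor in $D$. Hence the quotient map $G\to G/T$ and the maps $\theta_p$, for $p\in\pi$, have a finite common kernel. As $G$ is residually finite, some subgroup of finite index meets this kernel trivially.
\end{proof}

\section{A technical lemma}\label{s:tech}

In this section $P$ is a polycyclic group, $\pi$ is a finite set of primes, and
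$$G=P\times\prod_{p\in\pi}(\Lambda_p\rtimes\Z),\qquad \Lambda_p=(\Z/p^{e_p}\Z)[t^{\pm1}].$$
The coordinate of $g\in G$ in $\Lambda_p\rtimes\Z$ is written $(b_p(g),\chi_p(g))$. Let $B=\prod_p\Lambda_p$, so that $G/B\cong P\times\Z^\pi$ is polycyclic.

Let $H_1,\ldots,H_n$ be finitely generated subgroups of $G$, and let $g$ lie in the closure of $H_1\cdots H_n$. Put $\mathcal H=H_1\times\cdots\times H_n$. For $h=(h_1,\ldots,h_n)\in\mathcal H$ and $0\leq i\leq n$, define
$$\Pi(h)=h_1\cdots h_n,\qquad y_{p,i}(h)=\chi_p(h_1\cdots h_i).$$
Each $y_{p,i}$ is a homomorphism $\mathcal H\to\Z$, and
\begin{equation}\label{e:lamps}
b_p(\Pi(h))=\sum_{i=1}^n t^{y_{p,i-1}(h)}\,b_p(h_i).
\end{equation}

The groups $G$ and $\mathcal H$ are finitely generated, so they have only countably many subgroups of finite index. By a diagonal argument, there is a sequence $h^{(\nu)}$ in $\mathcal H$ that is eventually constant modulo each normal subgroup of finite index and satisfies $\Pi(h^{(\nu)})\to g$. Fix such a sequence, and let $\eta_{p,i}\in\widehat\Z$ be the limit of $y_{p,i}(h^{(\nu)})$. Call $h\in\mathcal H$ \emph{admissible} if
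$$y_{p,i}(h)-y_{p,i'}(h)=\eta_{p,i}-\eta_{p,i'}\qquad\text{whenever }\eta_{p,i}-\eta_{p,i'}\in\Z.$$

\begin{lemma}\label{l:tech}
There is a coset $\mathcal C$ of a normal subgroup of finite index in $\mathcal H$, containing $h^{(\nu)}$ for all large $\nu$, with the following property. If some admissible $h\in\mathcal C$ satisfies $\Pi(h)\in gB$, then $g\in H_1\cdots H_n$.
\end{lemma}

\begin{proof}
For each $p\in\pi$ we find a coset $\mathcal C_p$ of this kind such that every admissible $h\in\mathcal C_p$ satisfies
\begin{equation}\label{e:goal}
b_p(\Pi(h))-b_p(g)\in\sum_{i=1}^nt^{y_{p,i-1}(h)}(H_i\cap\Lambda_p).
\end{equation}
This suffices, with $\mathcal C=\bigcap_p\mathcal C_p$. Indeed, by (\ref{e:lamps}) and (\ref{e:goal}), we can multiply each $h_i$ on the left by an element of $H_i\cap\Lambda_p$ so that $b_p(\Pi(h))$ becomes $b_p(g)$. No other coordinate changes, so we can do this for all $p$.

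Fix $p$ and omit it from the subscripts. Let $I=\{i:\chi(H_i)\neq0\}$, and choose $k\geq1$ lying in $\chi(H_i)$ for every $i\in I$. Put $\tau=t^k$ and $D=(\Z/p^e\Z)[\tau^{\pm1}]$, so that $\Lambda$ is a finitely generated $D$-module. Let $r_i\in\{0,\ldots,k-1\}$ be the residue of $\eta_i$ modulo $k$.

\medskip
\noindent\emph{Step 1: the lamps of each factor.}
If $i\notin I$, then $b$ restricts to a homomorphism $H_i\to\Lambda$, whose image is finite. So $b(h_i^{(\nu)})$ is eventually equal to a constant $c_i$.

If $i\in I$, choose $u_i\in H_i$ with $\chi(u_i)=k$ and put $a_i=b(u_i)$. Conjugation by $u_i$ shows that
$$M_i=H_i\cap\Lambda\quad\text{and}\quad M_i'=b(H_i\cap\ker\chi)$$
are $D$-submodules of $\Lambda$. The abelian group $H_i\cap B$ is the direct sum of its primary components, so $b(H_i\cap B)=M_i$. (This is where we use that the lamp groups belong to distinct primes.) Thus $M_i'/M_i$ is a quotient of a subgroup of the polycyclic group $G/B$. It is also abelian of finite exponent, so it is finite. Finally, computing $b([u_i,h_i])$ gives
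\begin{equation}\label{e:comm}
(\tau-1)b(h_i)-(t^{\chi(h_i)}-1)a_i\in M_i'\qquad(h_i\in H_i).
\end{equation}

\medskip
\noindent\emph{Step 2: an exponential equation.}
Let $M=\sum_{i\in I}t^{r_{i-1}}M_i$ and $N=\Lambda/M$. Take $\Phi$ and $j$ from Lemma \ref{l:module}, and regard $\Phi$ also as a map on $\Lambda$. For $i\in I$, the image of $t^{r_{i-1}}M_i'$ in $N$ is a finite submodule, so $\Phi$ vanishes on it.

Write $\beta(h)=b(\Pi(h))-b(g)$, and consider the conditions
$$y_i(h)\equiv r_i\pmod k\ \ (0\leq i\leq n),\qquad b(h_i)=c_i\ \ (i\notin I),\qquad \beta(h)\in(\tau^j-1)\Lambda.$$
They depend only on the image of $h$ in a finite quotient of $\mathcal H$; for the last one, use the quotient $(\Z/p^e\Z)\wr(\Z/kj\Z)$ of $\Lambda\rtimes\Z$. They hold for $h^{(\nu)}$ when $\nu$ is large. So we can choose $\mathcal C_p$ such that they hold throughout $\mathcal C_p$.

Let $h\in\mathcal C_p$ and write $y_i=y_i(h)=r_i+kz_i(h)$. By (\ref{e:lamps}) and (\ref{e:comm}), modulo the kernel of $\Phi$ we have
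$$(\tau-1)\beta(h)\equiv\sum_{i\notin I}t^{y_{i-1}}(\tau-1)c_i+\sum_{i\in I}(t^{y_i}-t^{y_{i-1}})a_i-t^{y_0}(\tau-1)b(g),$$
where $y_0=0$. Hence there are $v_0,\ldots,v_n\in D^s$, independent of $h$, such that
\begin{equation}\label{e:exp}
(\tau-1)\Phi(\beta(h))=\sum_{i=0}^n\tau^{z_i(h)}v_i\qquad(h\in\mathcal C_p).
\end{equation}

\medskip
\noindent\emph{Step 3: clusters.}
Write $\eta_i=r_i+k\zeta_i$ with $\zeta_i\in\widehat\Z$, so that $z_i(h^{(\nu)})\to\zeta_i$. Note that $\zeta_i-\zeta_{i'}\in\Z$ if and only if $\eta_i-\eta_{i'}\in\Z$. This defines an equivalence relation on $\{0,\ldots,n\}$. For each class $X$, choose $i_X\in X$ and set
$$w_X=\sum_{i\in X}\tau^{\zeta_i-\zeta_{i_X}}v_i\in D^s.$$
We claim that every $w_X$ is zero. Consider the elements $\zeta_{i_X}+m$, where $X$ is a class and $\tau^m$ occurs in some coordinate of $w_X$. These are finitely many distinct elements of $\widehat\Z$, so they remain distinct modulo some integer $l\geq1$. For large $\nu$ we have $\beta(h^{(\nu)})\in(\tau^l-1)\Lambda$, and $z_i(h^{(\nu)})\equiv\zeta_i\pmod l$ for all $i$. So (\ref{e:exp}) gives
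$$\sum_X\tau^{\zeta_{i_X}}w_X=0\quad\text{in }\bigl(D/(\tau^l-1)D\bigr)^s,$$
with exponents read modulo $l$. By the choice of $l$, no two monomials in this sum can cancel. The claim follows.

Now let $h\in\mathcal C_p$ be admissible. Then $z_i(h)-z_{i_X}(h)=\zeta_i-\zeta_{i_X}$ for $i\in X$. So the right side of (\ref{e:exp}) equals $\sum_X\tau^{z_{i_X}(h)}w_X=0$. Since $\tau-1$ is a non-zero-divisor, $\Phi(\beta(h))=0$. The image of $\beta(h)$ in $N$ therefore lies in $\ker\Phi\cap(\tau^j-1)N=0$. Thus
$$\beta(h)\in M=\sum_{i\in I}t^{y_{i-1}(h)}M_i,$$
which gives (\ref{e:goal}).
\end{proof}

\section{The proofs of Theorems \ref{t:double}, \ref{t:product} and \ref{t:converse}}\label{s:proofs}

We begin with Theorem \ref{t:product}, where the conditions left by Lemma \ref{l:tech} are linear.

\begin{proof}[Proof of Theorem \ref{t:product}]
By Lemma \ref{l:inherit}, it suffices to treat the group $G$ of Section \ref{s:tech} with $P=\Z^r$. We keep the notation of that section. Let $\Sigma$ be the set of triples $(p,i,i')$ with $\eta_{p,i}-\eta_{p,i'}\in\Z$. Since $G/B$ is abelian, the map
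$$\theta:\mathcal H\to (G/B)\times\Z^\Sigma,\qquad h\mapsto\Bigl(\Pi(h)B,\ \bigl(y_{p,i}(h)-y_{p,i'}(h)\bigr)_{(p,i,i')\in\Sigma}\Bigr)$$
is a homomorphism to a finitely generated abelian group. So $\theta(\mathcal C)$ is a coset of a subgroup, and is closed. It therefore contains the limit $\bigl(gB,(\eta_{p,i}-\eta_{p,i'})\bigr)$ of $\theta(h^{(\nu)})$. A preimage of this limit in $\mathcal C$ is an admissible tuple $h$ with $\Pi(h)\in gB$. Lemma \ref{l:tech} gives $g\in H_1\cdots H_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:double}]
Suppose first that the group is double coset separable. By Lemma \ref{l:inherit}, we may assume that it satisfies $(*)$. Propositions \ref{p:zero} and \ref{p:rank} and Lemma \ref{l:embed} then give the required embedding.

For the converse, Lemma \ref{l:inherit} reduces us to the group $G$ of Section \ref{s:tech}, with $n=2$. Shrinking $\mathcal C$, we may assume that $\mathcal C=h_1^*K_1\times K_2h_2^*$, where $K_i$ is normal of finite index in $H_i$. We have $\eta_{p,0}=0$ and $\eta_{p,2}=\chi_p(g)$. Let $\pi_0=\{p\in\pi:\eta_{p,1}\in\Z\}$. A pair $h$ with $h_1h_2\in gB$ is admissible exactly when $\chi_p(h_1)=\eta_{p,1}$ for all $p\in\pi_0$.

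Define homomorphisms from $H_1$ and $H_2$ to the polycyclic group $(G/B)\times\Z^{\pi_0}$ by
$$\theta_1(h_1)=\bigl(h_1B,(\chi_p(h_1))_{p\in\pi_0}\bigr),\qquad\theta_2(h_2)=(h_2B,0).$$
The set $\theta_1(h_1^*K_1)\theta_2(K_2h_2^*)$ is closed by Theorem \ref{t:LW}. It therefore contains the limit $\bigl(gB,(\eta_{p,1})_{p\in\pi_0}\bigr)$ of $\theta_1(h_1^{(\nu)})\theta_2(h_2^{(\nu)})$. This provides an admissible $h\in\mathcal C$ with $h_1h_2\in gB$, and Lemma \ref{l:tech} gives $g\in H_1H_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:converse}]
Theorem \ref{t:product} and Lemma \ref{l:inherit} show that (iii) implies (i), and (i) clearly implies (ii). Assume (ii). We may suppose that $G$ satisfies $(*)$. Since $G$ is double coset separable, the results of Section \ref{s:obs} apply. By Lemma \ref{l:embed}, it is enough to show that $G/T$ is virtually abelian.

Let $m$ be the exponent of $T$. Then $mA\cong A/T$ as $\Z[Q]$-modules, and this group is free abelian of finite rank. For $q\in Q$, the subgroup $\langle\tilde q\rangle(mA)$ is polycyclic, hence virtually nilpotent. So a positive power of $q$ acts unipotently on $A/T$. As $Q$ is finitely generated and abelian, $G/T$ is virtually nilpotent.

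Suppose that $G/T$ is not virtually abelian. It then contains a nonabelian torsion-free nilpotent subgroup, and hence a free nilpotent subgroup $\Gamma$ of class two and rank two. Lift a pair of generators of $\Gamma$ to $x,y\in G$. Put $G_1=\langle x,y\rangle$ and $T_1=G_1\cap T$.

By Proposition \ref{p:rank}, the image of $G_1$ in each $\mathrm{Aut}(T_p)$ is abelian of rank at most one. For all but at most one $k\in\Z$, the image of $\langle xy^k\rangle$ has finite index in it. Replacing $x$ by a suitable $xy^k$, we may thus assume that the image of $\langle x\rangle$ has finite index for every $p$. The module $T_1$ is finitely generated over $\Z[G_1/(G_1\cap A)]$, so it is now finitely generated over $\Z[x^{\pm1}]$. Hence $H=\langle x\rangle T_1$ is finitely generated.

Let $w\in G_1$ map to the element supplied by Lemma \ref{l:heis}. Then $H\langle y\rangle\langle w\rangle$ is the full preimage in $G_1$ of a subset of $\Gamma=G_1/T_1$ that is not closed. So it is not closed in $G_1$. By Lemma \ref{l:inherit}, this contradicts (ii).
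\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
(i) Suppose that the group is double coset separable. It has a subgroup $G$ of finite index satisfying $(*)$ with $A$ torsion. Then $G/T=Q$ is free abelian. Now apply Propositions \ref{p:zero} and \ref{p:rank}, Lemma \ref{l:embed}, Theorem \ref{t:product} and Lemma \ref{l:inherit}.

(ii) If $m$ and $n$ are coprime, use Theorem \ref{t:product}. If they have a common prime divisor, then $L_m\times L_n$ is not double coset separable, by Lemma \ref{l:twoprimes}.

(iii) If $X$ is infinite, then $X\wr Y$ contains $\Z\wr\Z$, which is not double coset separable by Proposition \ref{p:zero}. If $X$ is finite and $Y$ has rank at least two, then $X\wr Y$ contains some $(\Z/p\Z)\wr\Z^2$, which is not double coset separable by Proposition \ref{p:rank}. In the remaining case $X\wr Y$ has a subgroup $X^k\wr\Z$ of finite index. This embeds in $L_m$, where $m$ is the exponent of $X$, so Theorem \ref{t:product} applies.

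(iv) One direction is Theorem \ref{t:LW}. For the other, let $G_0$ be a subgroup of finite index, embedded as in Theorem \ref{t:double}, and let $U$ be its projection to some $L_{m_i}$. The group $G_0$ is finitely presented and satisfies the maximal condition on normal subgroups, so $U$ is finitely presented. If $U$ has trivial image in $\Z$, then $U$ is finite. Otherwise we use the theorem of Bieri and Strebel \cite{BS} that a finitely presented solvable group mapping onto $\Z$ is an ascending HNN extension of a finitely generated subgroup of the kernel. Here the kernel is locally finite, so this subgroup is finite and equals the kernel. In both cases $U$ is polycyclic. Hence $G_0$ is polycyclic, and so is the original group.
\end{proof}

Questions 1 and 2 are thus answered. The proof of Theorem \ref{t:converse} uses its hypothesis only for subgroups of the form $\Z^d\rtimes\Z$. Consequently, any product separable finitely generated metabelian group not covered by Theorem \ref{t:converse}(iii) would contain a product separable group $\Z^d\rtimes\Z$ of exponential growth. We have not treated these polycyclic groups here.

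\end{document}
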